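\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\rk}{rank}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}

\title{Pencils of commuting nilpotent matrices and the Hilbert function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B$ be commuting nilpotent matrices over an infinite field $K$ of characteristic zero or large enough characteristic. R.~Basili and A.~Iarrobino proved that a generic member of the pencil $A+\lambda B$ acts on $K[A,B]$ with Jordan partition dual to the Hilbert function of that algebra. From this they obtained a description of the generic Jordan partition $Q(P)$ among the nilpotent matrices commuting with one of partition $P$. Their proof depends on J.~Brian\c{c}on's theory of standard bases.

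We give a self-contained proof by linear algebra. Differentiating $A+tB$ with respect to $t$ shows that the Ferrers graph of the Jordan partition lies inside a set determined by the Hilbert function, and a count of points gives equality. We also include a short proof of their criterion for $Q(P)=P$.
\end{abstract}

\section{Commuting nilpotent matrices and their partitions.}\label{sec1}

\subsection{Introduction}

The field $K$ is infinite, and $V=K^n$. Conditions on the characteristic are stated where they are used. We write $P_A$ for the partition given by the Jordan block sizes of a nilpotent matrix $A$. Fix a nilpotent $B\in M_n(K)$ with $P_B=P$, and set
\[
\cC_B=\{A\in M_n(K)\mid AB=BA\},\qquad
\cN_B=\{A\in\cC_B\mid A\text{ is nilpotent}\}.
\]
The set $\cN_B$ is irreducible (Lemma \ref{irredlem}), so its generic element has a well-defined partition $Q(P)$. One calls $P$ \emph{stable} if $Q(P)=P$. We give short proofs of the two theorems of R.~Basili and A.~Iarrobino \cite{BI}. The first is the following (see Theorem \ref{stablethm}).

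\begin{thm}\label{thm1}
The stable partitions are exactly those in which any two parts differ by two or more.
\end{thm}

The second, which is our main concern, involves the local algebra $\cA=K[A,B]$ for $A\in\cN_B$. Let $\fm=(A,B)$ be its maximal ideal. Its \emph{Hilbert function} is $H=H(\cA)=(h_0,h_1,\ldots)$, where $h_d=\dim_K\fm^d/\fm^{d+1}$, and its \emph{socle degree} $j$ is the largest $d$ with $h_d\neq0$. The partition $P(H)$ dual to $H$ has parts
\[
P(H)_{b+1}=\#\{d\mid h_d>b\},\qquad b=0,1,\ldots.
\]
Put $\cU_B=\{A\in\cN_B\mid\dim_KK[A,B]=n\}$. Partitions of $n$ are compared in the dominance order, recalled in Section \ref{stablesec}.

\begin{thm}\label{thm2}
\begin{enumerate}[A.]
\item Let $A\in\cN_B$, let $H=H(K[A,B])$ have socle degree $j$, and assume $\cha K=0$ or $\cha K>j$. For all but finitely many $\lambda\in K$, multiplication by $A+\lambda B$ on $K[A,B]$ has Jordan partition $P(H)$. If $A\in\cU_B$, then for these $\lambda$ the matrix $A+\lambda B$ itself has partition $P(H)$.
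\item Assume $\cha K=0$ or $\cha K\ge n$. Then the parts of $Q(P)$ are strictly decreasing, and
\[
Q(P)=\max_{A\in\cU_B}P\bigl(H(K[A,B])\bigr).
\]
\end{enumerate}
\end{thm}

In \cite{BI} the field in Theorem \ref{thm2} is algebraically closed, part A is stated for $A\in\cU_B$, and part B for $\cha K=0$ or $\cha K>n$. The slightly weaker hypotheses above come at no cost.

The substance of Theorem \ref{thm2} is in part A. It is derived in \cite{BI} from the existence of a normal standard basis in a generic direction, a theorem of J.~Brian\c{c}on \cite{Br} extended to positive characteristic by A.~Iarrobino \cite{I}. The later account \cite[Lemma 1.4]{IMM1} relies on the same theorem. For graded algebras, part A is the strong Lefschetz property in codimension two. This has been proved with generic initial ideals by T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe \cite[Proposition 4.4]{HMNW} (see D.~Cook \cite{Co} for positive characteristic). It can also be reached through Wronskians \cite[\S2]{IY}, as C.~McDaniel does for Gorenstein algebras in \cite{McD}. To pass from there to a non-graded algebra one needs two further inequalities: one from the degeneration to the associated graded algebra, and the upper bound by $P(H)$ of \cite[\S2.2]{IMM2}.

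Our proof of Theorem \ref{pencilthm} works directly in the non-graded algebra and needs only one inclusion of finite sets. Its differentiation step is the classical idea behind the Wronskian criterion. What we add is the observation that this step, together with the description \eqref{ferrerseq} of the Ferrers graph, already determines the whole Jordan partition. We use no standard bases, initial ideals or degenerations, and no information on the shape of $H$ beyond $h_d\le d+1$. The auxiliary Lemmas \ref{irredlem} and \ref{chlem} are known, and we include their proofs. Section \ref{sec2} does not depend on Theorem \ref{thm1}.

\subsection{The partition $Q(P)$ and stability}\label{stablesec}

Let $P=(p_1\ge\cdots\ge p_s)$, padded with zeros when convenient. The dominance order is defined by $P\ge P'$ if $p_1+\cdots+p_u\ge p_1'+\cdots+p_u'$ for all $u$. From $\rk B^k=\sum_r\max(p_r-k,0)$ we get
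\[
\rk B^k=\max_{u\ge0}\,(p_1+\cdots+p_u-uk),\qquad
p_1+\cdots+p_u=\min_{k\ge0}\,(\rk B^k+uk).
\]
This gives the familiar criterion, for nilpotent $A,A'\in M_n(K)$,
\begin{equation}\label{rankeq}
P_A\ge P_{A'}\iff\rk A^k\ge\rk A'^{\,k}\ \text{ for all }k.
\end{equation}

Choose $v_1,\ldots,v_s\in V$ such that $B^{p_r}v_r=0$ and the vectors $B^iv_r$, $0\le i<p_r$, form a basis. An element $A\in\cC_B$ is determined by the vectors $Av_r$, and these may be chosen freely subject to
\begin{equation}\label{centeq}
B^{p_r}(Av_r)=0.
\end{equation}

\begin{lemma}[R.~Basili {\cite[Lemma 2.3]{Bas}}]\label{irredlem}
The set $\cN_B$ is irreducible in the Zariski topology.
\end{lemma}

\begin{proof}
Every $A\in\cC_B$ preserves the subspaces $S_i=\ker B\cap B^{i-1}V$. The quotient $S_i/S_{i+1}$ has as basis the classes of the $B^{i-1}v_r$ with $p_r=i$; let $m_i$ be their number. The action on these quotients is an algebra map $\pi:\cC_B\to\prod_iM_{m_i}(K)$, which is onto by \eqref{centeq}.

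If $\pi(A)$ is nilpotent, then $A$ is nilpotent on $S_1=\ker B$. Since $A$ is invertible on the $B$-stable subspace $A^nV$, that subspace meets $\ker B$ trivially, and so is zero. Hence $A$ is nilpotent exactly when $\pi(A)$ is. Choose a linear section of $\pi$, and write each nilpotent $m_i\times m_i$ matrix as a conjugate of an element of the space $T_{m_i}$ of strictly upper triangular matrices. This exhibits $\cN_B$ as the image under a morphism of $\ker\pi\times\prod_i(\mathrm{Gl}_{m_i}\times T_{m_i})$, which is open in an affine space.
\end{proof}

Consequently the ranks of all the powers $A^k$ are simultaneously maximal on a dense open subset $\Omega_B\subset\cN_B$. The partition occurring there is $Q(P)$, and by \eqref{rankeq}
\begin{equation}\label{Qeq}
P_A\le Q(P)\ \text{ for all }A\in\cN_B,\qquad\text{with equality for }A\in\Omega_B.
\end{equation}

We prove Theorem \ref{thm1} in the form given in \cite[Theorem 1.12]{BI}. Here $cP$ denotes the partition in which each part of $P$ is repeated $c$ times.

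\begin{theorem}\label{stablethm}
These three conditions on $P=(p_1,\ldots,p_s)$ are equivalent.
\begin{enumerate}[i.]
\item $p_r-p_{r+1}\ge2$ for $1\le r<s$.
\item $Q(P)=P$.
\item $Q(cP)=(cp_1,\ldots,cp_s)$ for some $c\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Give $B^iv_r$ the weight $2i+1-p_r$, and let $W_e$ be the span of the basis vectors of weight at least $e$. Thus $BW_e\subset W_{e+2}$. Let $A\in\cN_B$. By \eqref{centeq}, $Av_r$ involves only vectors $B^iv_u$ with $i\ge\max(0,p_u-p_r)$. The weight of such a vector exceeds that of $v_r$ by
\[
2i-(p_u-p_r)\ \ge\ |p_u-p_r|.
\]
By (i), this excess is at least $2$ unless the vector is $v_r$ itself. As $A$ commutes with $B$, it sends each basis vector of weight $e$ to a multiple of itself plus an element of $W_{e+2}$. So $A$ is triangular, and its diagonal vanishes because it is nilpotent. Hence $AW_e\subset W_{e+2}$ for all $e$.

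It follows that $A^kW_{-k}\subset W_k$. The $r$-th block has weights $1-p_r,\,3-p_r,\ldots,p_r-1$, of which $\min(p_r,k)$ lie in the interval $[-k,k-1]$. Therefore
\[
\dim\ker A^k\ \ge\ \dim W_{-k}-\dim W_k\ =\ \sum_r\min(p_r,k)\ =\ \dim\ker B^k.
\]
Thus $P_A\le P$ for every $A\in\cN_B$. Since $B\in\cN_B$, we have $Q(P)=P$.

(ii)$\Rightarrow$(iii). Take $c=1$.

(iii)$\Rightarrow$(i). The $k$-th power of a nilpotent Jordan block of size $m\ge k$ has $k$ blocks, whose sizes differ by at most one. So any direct sum of $k$ blocks whose sizes differ by at most one is the $k$-th power of a nilpotent matrix with a single block. If (i) fails, the blocks of a matrix of partition $cP$ can be divided into $s-1$ such groups. Taking a root on each group gives a commuting nilpotent matrix of corank $s-1$. By \eqref{Qeq}, $Q(cP)$ then has at most $s-1$ parts.
\end{proof}

\begin{remark}
The argument for (iii)$\Rightarrow$(i) is that of \cite{BI}. The weights used for (i)$\Rightarrow$(ii) are the $\mathfrak{sl}_2$-weights, by means of which D.~Panyushev treats simple Lie algebras in characteristic zero \cite[Theorem 2.1]{Pan}. Writing them in a Jordan basis and counting dimensions makes the argument valid in every characteristic, and avoids the two propositions of \cite{Bas} on which \cite{BI} relies. J.~Irving, T.~Ko\v{s}ir and M.~Mastnak obtain Theorem \ref{thm1} from their computation of $Q(P)$ by the Burge correspondence \cite{IKM}; see also the survey \cite{Ko}.
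\end{remark}

\section{The algebra of a commuting pair and its Hilbert function}\label{sec2}

\subsection{Ferrers graphs}

The \emph{Ferrers graph} of a partition $(p_1,p_2,\ldots)$ is the set $\{(a,b)\in\mathbb N^2\mid a<p_{b+1}\}$, where $\mathbb N$ includes $0$. Its $b$-th row has length $p_{b+1}$. For the Jordan partition of a nilpotent operator $C$ on a space $U$, the $a$-th column has length $\dim C^aU/C^{a+1}U$, the number of blocks of size greater than $a$.

\begin{lemma}\label{ferrerslem}
Let $\cA$ be a commutative algebra over a field, generated by two nilpotent elements $z,y$. The Jordan partition of multiplication by $z$ on $\cA$ has Ferrers graph
\begin{equation}\label{ferrerseq}
F(z)=\{(a,b)\in\mathbb N^2\mid z^ay^b\notin z^{a+1}\cA\}.
\end{equation}
\end{lemma}

\begin{proof}
The space $z^a\cA/z^{a+1}\cA$ is spanned by the classes of $z^a,z^ay,z^ay^2,\ldots$. Since $y$ is nilpotent, the nonzero classes in this list come first and are linearly independent. Their number is therefore the length of the $a$-th column.
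\end{proof}

The next lemma compares the action on the algebra with the action on $V$. It is a form of the generalized Cayley--Hamilton argument for M.~Gerstenhaber's bound $\dim K[C,B]\le n$ \cite{Ge}, found in the work of J.~Barr\'ia and P.~Halmos, T.~Laffey and S.~Lazarus, and A.~Wadsworth \cite{BH,LL,Wa}.

\begin{lemma}\label{chlem}
Let $C\in\cN_B$ and $\cA=K[C,B]$. Then $\dim_K\cA\le n$. If equality holds, multiplication by $C$ on $\cA$ has Jordan partition $P_C$.
\end{lemma}

\begin{proof}
It suffices to show that $F(C)$, which has $\dim_K\cA$ points, lies in the Ferrers graph of $P_C$, which has $n$ points. Fix $a$, and let $c=\dim C^aV/C^{a+1}V$. By Lemma \ref{ferrerslem} we must show $C^aB^c\in C^{a+1}\cA$.

Lift a basis of $C^aV/C^{a+1}V$ to $u_1,\ldots,u_c\in C^aV$. As $C$ is nilpotent, these generate $C^aV$ over $K[C]$, so $Bu_i=\sum_lf_{il}(C)u_l$ for some polynomials $f_{il}$. Multiplying this system by its adjugate shows that
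\[
\delta=\det\bigl(\delta_{il}B-f_{il}(C)\bigr)\in\cA
\]
kills every $u_i$. Hence it kills $C^aV$, that is, $\delta C^a=0$. The matrix $(f_{il}(0))$ describes the action of $B$ on $C^aV/C^{a+1}V$, so it is nilpotent, and $\delta\equiv B^c$ modulo $C\cA$. Thus $C^aB^c\in C^{a+1}\cA$.
\end{proof}

\subsection{The generic member of a pencil}

\begin{theorem}\label{pencilthm}
Let $\cA$ be a commutative $K$-algebra generated by two nilpotent elements $x,y$, with Hilbert function $H$ of socle degree $j$. Assume $\cha K=0$ or $\cha K>j$. For all but finitely many $\lambda\in K$, multiplication by $x+\lambda y$ on $\cA$ has Jordan partition $P(H)$. The parts of $P(H)$ are strictly decreasing.
\end{theorem}

\begin{proof}
Let $t$ be an indeterminate, and put
\[
\cA_t=\cA\otimes_KK(t),\qquad M=\fm\otimes_KK(t),\qquad z=x+ty,
\]
where $\fm=(x,y)$. The $K(t)$-algebra $\cA_t$ is generated by $z$ and $y$, and has Hilbert function $H$. A matrix with entries in $K[t]$ keeps its rank under all but finitely many substitutions $t=\lambda$. Applying this to multiplication by $z,\ldots,z^j$, we see that it suffices to find the Jordan partition of $z$ on $\cA_t$. Its Ferrers graph is the set $F(z)$ of \eqref{ferrerseq}. We claim that
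\begin{equation}\label{incleq}
F(z)\ \subset\ \Delta:=\{(a,b)\in\mathbb N^2\mid b<h_{a+b}\}.
\end{equation}

Suppose $(a,b)\notin\Delta$, so that $h_d\le b$ for $d=a+b$. We show that $M^d\subset z^{a+1}\cA_t$; since $z^ay^b\in M^d$, this gives $(a,b)\notin F(z)$. We may assume $d\le j$, as otherwise $M^d=0$.

The space $M^d/M^{d+1}$ is spanned over $K(t)$ by the classes $w_i$ of $z^{d-i}y^i$, $0\le i\le d$. The derivation $D=1\otimes\frac{d}{dt}$ of $\cA_t$ preserves each power of $M$, and satisfies $Dz=y$, $Dy=0$. So it acts on $M^d/M^{d+1}$, with
\begin{equation}\label{dereq}
Dw_i=(d-i)\,w_{i+1},\qquad d-i\ne0\text{ in }K\qquad(0\le i<d).
\end{equation}
Because $h_d\le b$, the vectors $w_0,\ldots,w_b$ are dependent. Hence some $w_e$ with $e\le b$ lies in the $K(t)$-span $W$ of $w_0,\ldots,w_{e-1}$. By \eqref{dereq} and the Leibniz rule, $DW\subset W$. By \eqref{dereq} again, $W$ then contains $w_{e+1},\ldots,w_d$ in turn, so $W=M^d/M^{d+1}$. The monomials $z^{d-i}y^i$ with $i<e$ are divisible by $z^{a+1}$. Therefore
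\[
M^d\subset z^{a+1}\cA_t+M^{d+1}.
\]
Since $M$ is nilpotent, iterating gives $M^d\subset z^{a+1}\cA_t$. This proves \eqref{incleq}.

Now $\Delta$ has at most $h_d$ points on the diagonal $a+b=d$, while $F(z)$ has $\dim_K\cA=\sum_dh_d$ points in all. Hence $F(z)=\Delta$. The $b$-th row of $\Delta$ has one point for each $d\ge b$ with $h_d>b$. The condition $d\ge b$ is automatic because $h_d\le d+1$, so this row has length $P(H)_{b+1}$. Finally, $(a,b+1)\in\Delta$ implies $(a+1,b)\in\Delta$, so each nonempty row is longer than the next.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For part A, apply Theorem \ref{pencilthm} with $x=A$ and $y=B$. For its last assertion, apply Lemma \ref{chlem} to $C=A+\lambda B\in\cN_B$, noting that $K[C,B]=K[A,B]$.

For part B, we first check that $\cU_B$ is open and nonempty. The dimension of $K[A,B]$ is the rank of the family of matrices $A^aB^b$, $0\le a,b<n$, and it never exceeds $n$ by Lemma \ref{chlem}. So $\cU_B$ is open in $\cN_B$. By \eqref{centeq} there is an $A\in\cN_B$ with $Av_r=v_{r+1}$ for $r<s$ and $Av_s=0$ (the matrix used in \cite[Lemma 3]{Bar}). It satisfies $K[A,B]v_1=V$, so it lies in $\cU_B$.

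Let $A\in\cU_B$ and $H=H(K[A,B])$. The socle degree is less than $n$, so part A applies, and $P_{A+\lambda B}=P(H)$ for all but finitely many $\lambda$. By \eqref{Qeq}, $P(H)\le Q(P)$.

Now take $A$ in $\cU_B\cap\Omega_B$, which is nonempty by Lemma \ref{irredlem}. The line $\{A+\lambda B\}\subset\cN_B$ meets the open set $\Omega_B$, so all but finitely many of its points lie in $\Omega_B$. Thus $P(H)=Q(P)$ for this $A$. The parts of $Q(P)$ are strictly decreasing by Theorem \ref{pencilthm}.
\end{proof}

\begin{remark}
The two supplementary assertions of \cite[Theorem 2.16]{BI} follow at once. Keep the hypotheses of Theorem \ref{thm2}A. The associated graded algebra of $K[A,B]$ is generated by two nilpotent elements and has the same Hilbert function, so by Theorem \ref{pencilthm} the generic member of the pencil has partition $P(H)$ there too. Also, for all but finitely many $\lambda$,
\[
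\rk(A+\lambda B)^k=\rk(B+\lambda^{-1}A)^k\ge\rk B^k,
\]
so $P(H)\ge P$ when $A\in\cU_B$.
\end{remark}

\begin{example}
Let $\cA=K[x,y]/(xy,\,y^2-x^3)$. Then $H=(1,2,1,1)$, and $\Delta$ has rows of lengths $(4,1)$. For $z=x+ty$ we have $z^3=x^3\ne0$, $z^4=0$ and $zy=tz^3$, in agreement with $F(z)=\Delta$. For the special member $y$ of the pencil, with $x$ as second generator, the inclusion \eqref{incleq} fails: $x^2\notin y\cA$, although $(0,2)\notin\Delta$. The partition of $y$ is $(3,1,1)$.
\end{example}

\begin{example}[G.~McNinch, see \cite{BI}]
Let $\cha K=p$ and $\cA=K[x,y]/(x^p,y^2)$. Then $j=p$ and $P(H)=(p+1,p-1)$, but $(x+\lambda y)^p=0$ for every $\lambda$. So the hypothesis $\cha K>j$ cannot be relaxed to $\cha K\ge j$. In our proof the characteristic enters only through \eqref{dereq}, which fails here in degree $p$, where $w_0=0$ and $w_1\neq0$.
\end{example}

\end{document}
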